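# Derivative estimates for two close disks without Green's function

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Dong–Li estimates for derivatives of every order in the conductivity problem with two nearly touching disks. Folding the plane onto each disk turns the equation into a functional equation, and one weighted supremum estimate controls its solution. No Green's function, series of images or spectral decomposition is used. The local form of the Dong–Li theorem is false as stated when both conductivities are large. We prove it with one additional flux term and show that this term is necessary.

## 1. Introduction

Identify $\mathbb R^2$ with $\mathbb C$. Let $\mathcal B_1,\mathcal B_2$ be the open disks with radii $r_1,r_2$ and centres $c_1=r_1+\varepsilon/2$, $c_2=-r_2-\varepsilon/2$. Assume $0<\varepsilon\le r_1,r_2\le10$. Let $\mathcal B_0$ be the complement of the two closed disks, and let $\chi_j$ be the indicator function of $\mathcal B_j$. We study weak solutions of

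$$\operatorname{div}(aDu)=\operatorname{div}f,\qquad a=k_0\chi_0+k_1\chi_1+k_2\chi_2, \tag{1}$$

where $k_0=1$ and $k_1,k_2\in(0,\infty)$. Put

$$\alpha_j=\frac{k_j-1}{k_j+1},\quad \tau=\alpha_1\alpha_2,\quad r=\min(r_1,r_2),\quad s=\sqrt{2\varepsilon\Big(\frac1{r_1}+\frac1{r_2}\Big)},\quad \delta=1-(1-s)|\tau|.$$

Then $s,\delta\in(0,2]$. For unit radii, $\delta$ lies between $1-(1-\sqrt\varepsilon)|\tau|$ and twice that number.

Fix an integer $m\ge1$ and $\gamma\in(0,1)$. We write $\|\cdot\|_E$ for the $C^{m-1,\gamma}(E)$ norm and $B_\rho$ for $\{|z|<\rho\}$. Pointwise bounds on derivatives are understood off the two circles.

### Known results

Bonnetier and Vogelius [BV] and Li and Vogelius [LV] proved that the gradient stays bounded for fixed conductivities. Higher derivatives for touching disks were bounded in [LV, DZ]. For $f=0$, Ammari, Kang, Lim and their coauthors [AKL, AKLLL] found the optimal dependence of the gradient on $k_1,k_2,\varepsilon$.

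Dong and Li [DL] obtained bounds of order $\delta^{-m}$ for $D^mu$ with general $f$. They build a Green's function from nine series of images and differentiate it term by term. Ji and Kang [JK] gave a second proof of the whole-plane bound for $\tau>0$, using the spectral decomposition of the Neumann–Poincaré operator. These are the two proofs we know. For $\tau<0$ and smoother $f$, better bounds hold [JK, DY]; we do not treat that refinement.

### Results

**Theorem 1.** *Let $\mathcal B_1\cup\mathcal B_2\subset\mathcal D_1\Subset\mathcal D$, where $\mathcal D$ is bounded and open. Let $u$ solve (1) in $\mathcal D$, with $\|u\|_{L^2(\mathcal D)}\le N$ and $\|f\|_{\mathcal D\cap\mathcal B_j}\le Nk_j$ for $j=0,1,2$. Then*

$$r^{m-1}|D^mu|\le\begin{cases}CN\delta^{-m}&\text{in }\mathcal D_1\cap\mathcal B_0,\\[4pt] \dfrac{CN\delta^{-m}}{k_j+1}+\dfrac{C\|f\|_{\mathcal B_j}}{k_j}&\text{in }\mathcal B_j,\ j=1,2,\end{cases}$$

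*where $C$ depends only on $m,\gamma,\mathcal D_1,\mathcal D$.*

Dong and Li assume $\|f\|_{\mathcal B_j}\le N\min(1,k_j)$. The last term is then at most $2CN/(k_j+1)$ and is absorbed by the one before it. So Theorem 1 contains [DL, Theorem 1.2] in full. It also gives [DL, Theorem 1.5] for general radii. The factor $r^{m-1}$ does not appear there, but it is needed when $m\ge2$ and $r\to0$ (Section 5). All statements and numbering from [DL] refer to the arXiv version.

For the local theorem, fix once and for all $\eta\in C_c^\infty(B_{3/4})$ with $\eta=1$ on $B_{1/2}$. Define

$$J=\int_{\mathcal B_1}(aDu-f)\cdot D\eta .$$

By the divergence theorem, $J$ is the flux of $aDu-f$ through $\partial\mathcal B_1$, weighted by $\eta$.

**Theorem 2.** *Let $r_1=r_2=1$ and $\varepsilon<1/2$. Let $u$ solve (1) in $B_1$, with $\|u\|_{L^2(B_1)}\le N$ and $\|f\|_{B_1\cap\mathcal B_j}\le Nk_j$ for $j=0,1,2$. Then, with $C=C(m,\gamma)$,*

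$$|D^mu|\le C(N+|J|)\,\delta^{-m}\quad\text{in }B_{1/2}, \tag{2}$$

$$|J|\le CN\big(1+\min(k_1,k_2)\big). \tag{3}$$

Theorem 1.1 of [DL] asserts (2) without $J$. By (3), that assertion holds whenever at least one conductivity is bounded above. **Without such a restriction it is false**, even for $m=1$ and $f=0$. Section 5 gives a counterexample. It also proves the converse estimate

$$|J|\le C\big(N+\delta|Du(0)|\big). \tag{4}$$

Thus the correction loses nothing. If a family of solutions obeys the gradient bound of [DL, Theorem 1.1] just at the origin, then (4) and (2) give all the conclusions of that theorem for the family.

### What is new

The proof has two steps.

1. A folding identity, applied directly to the weak equation, gives a functional equation $U-\tau\,U\circ T=G$ in one disk. Here $T$ is the composition of the two inversions. Sources in all three regions are handled at once.
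2. Composition with $T$ contracts the supremum of the gradient once a weight between $1$ and $4$ is inserted. Each derivative then costs one factor $\delta^{-1}$ by absorption, so $T$ is never iterated.

For $f=0$, representing $u$ by reflected harmonic functions is classical; see [AKL] and the method of functional equations in [MR]. The Möbius coordinate that linearizes $T$ is also classical, and is used in [JK]. To our knowledge, the new points are the treatment of general sources in step 1, the weighted estimate in step 2, and the sharp correction (2), (4).

We use two textbook facts. Neither involves the conductivities.

**(S) Schauder estimates for the Laplacian** [ADN, GT, L]. Let $w\in H^1(E)$ solve $\Delta w=\operatorname{div}F+g$. On a smaller set, its $C^{m,\gamma}$ norm is at most $C(\|w\|_{L^2(E)}+\|F\|_E+\|g\|_E)$. This holds in the interior. It also holds up to a circular part of $\partial E$ on which either $w=0$, or $(Dw-F)\cdot\nu=b$ for a constant $b$ (then add $C|b|$).

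**(W) Whitney extension** [St, Ch. VI, Theorem 4]. Suppose a jet of order $m-1$ on a closed set is bounded by $M$, and its Taylor remainders for derivatives of order $i$ are at most $M|x-y|^{m-1+\gamma-i}$. Then it extends to $C^{m-1,\gamma}(\mathbb R^2)$ with norm at most $C(m,\gamma)M$.

Fact (W) applies to any $F\in C^{m-1,\gamma}(\overline{\mathcal B_0})$ with $M=C\|F\|_{\mathcal B_0}$, uniformly in the geometry. Indeed, any $x,y\in\overline{\mathcal B_0}$ are joined in $\overline{\mathcal B_0}$ by a path of length at most $\frac\pi2|x-y|$: take the segment and replace each chord of a disk by the shorter arc. Integration along this path bounds the remainders. The same paths show that multiplication by a fixed cutoff is uniformly bounded in these norms.

## 2. Folding and contraction

Let $\Phi_j(z)=c_j+r_j^2/(\bar z-c_j)$ be the inversion in $\partial\mathcal B_j$. Define the *fold* $P_j:\mathbb R^2\to\overline{\mathcal B_j}$ to be the identity on $\mathcal B_j$ and $\Phi_j$ outside. We use the seminorm

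$$[w]_E=\max_{1\le i\le m}r^{i-1}\sup_E|D^iw|.$$

Outside $\mathcal B_j$ we have $|D\Phi_j|\le1$ in operator norm, and $|D^i\Phi_j|\le Cr^{1-i}$. The chain rule therefore gives

$$[w\circ P_j]_{\mathbb R^2}\le C[w]_{\mathcal B_j}. \tag{5}$$

**Lemma 3 (folding).** *If $w\in H^1(\mathcal B_j)$ is harmonic, then $\Delta(w\circ P_j)=2\operatorname{div}(\chi_jDw)$ in $\mathbb R^2$.*

*Proof.* Let $\varphi\in C_c^\infty(\mathbb R^2)$. Then

$$\int_{\mathbb R^2\setminus\mathcal B_j}D(w\circ\Phi_j)\cdot D\varphi=\int_{\mathcal B_j}Dw\cdot D(\varphi\circ\Phi_j)=\int_{\mathcal B_j}Dw\cdot D\varphi .$$

The first equality is conformal invariance of the Dirichlet integral. The second holds because $w$ is harmonic and $\varphi\circ\Phi_j-\varphi\in H_0^1(\mathcal B_j)$. Now add $\int_{\mathcal B_j}Dw\cdot D\varphi$ to both sides. ∎

The map $T=\Phi_1\circ\Phi_2$ is holomorphic on $\mathcal B_1$ and sends $\overline{\mathcal B_1}$ into $\mathcal B_1$. There it satisfies $|T'|\le1$ and $|T^{(i)}|\le Cr^{1-i}$.

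**Lemma 4 (contraction).** *If $U$ is a real harmonic function in $\mathcal B_1$ and $U-\tau\,U\circ T=G$, then $[U]_{\mathcal B_1}\le C(m)\,\delta^{-m}[G]_{\mathcal B_1}$.*

*Proof.* Choose $p>0$ with $\sum_j\big(\sqrt{r_j^2+p^2}-r_j\big)=\varepsilon$. Then $\varepsilon\le\frac{p^2}2(\frac1{r_1}+\frac1{r_2})$, that is, $s\le\frac p{r_1}+\frac p{r_2}$. Translate along the real axis so that $c_1=\sqrt{r_1^2+p^2}$ and $c_2=-\sqrt{r_2^2+p^2}$.

Put $\zeta=(z-p)/(z+p)$, so that $|\zeta|<1$ on $\mathcal B_1$. From $\Phi_j(z)=(c_j\bar z-p^2)/(\bar z-c_j)$ we get $\zeta\circ\Phi_j=\frac{c_j-p}{c_j+p}\,\bar\zeta^{-1}$. Hence

$$\zeta\circ T=\lambda\zeta,\qquad\lambda=\prod_{j=1}^2\frac{r_j^2}{(|c_j|+p)^2}\le\prod_{j=1}^2\Big(1+\frac p{r_j}\Big)^{-2}\le\frac1{1+s}.$$

In particular $1-|\tau|\lambda\ge(1+s-|\tau|)/(1+s)\ge\delta/3$.

Since $d\zeta/dz=(1-\zeta)^2/(2p)$, we have $T'=\lambda(1-\zeta)^2/(1-\lambda\zeta)^2$. For each $\theta$, the function

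$$\frac{|1-te^{\mathrm i\theta}|^2}{(1+t)^2}=1-\frac{2t(1+\cos\theta)}{(1+t)^2}$$

is nonincreasing in $t\in[0,1]$. Comparing its values at $t=|\zeta|$ and $t=\lambda|\zeta|$ gives the key inequality

$$|T'|\;\omega\circ T\le\lambda\,\omega,\qquad\text{where }\omega=(1+|\zeta|)^2\in[1,4]. \tag{6}$$

Assume $[G]_{\mathcal B_1}<\infty$. For $1\le i\le m$ put $M_i=r^{i-1}\sup_{\mathcal B_1}|\partial_z^iU|/\omega$. These numbers are finite, because $U=G+\tau\,U\circ T$ and $T(\mathcal B_1)\Subset\mathcal B_1$. By the chain rule,

$$\partial_z^iU=\partial_z^iG+\tau(T')^i\,(\partial_z^iU)\circ T+\sum_{1\le l<i}b_{il}\,(\partial_z^lU)\circ T,\qquad|b_{il}|\le Cr^{l-i}.$$

Multiply by $r^{i-1}/\omega$, and use $|T'|^i\le|T'|$ and (6). This gives

$$M_i\le|\tau|\lambda M_i+C\big([G]_{\mathcal B_1}+M_1+\dots+M_{i-1}\big).$$

Absorb the first term on the right. Induction then gives $M_i\le C\delta^{-i}[G]_{\mathcal B_1}$. Finally, $|D^iU|\le C|\partial_z^iU|$ because $U$ is real and harmonic. ∎

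## 3. The estimate in the plane

Let a vector field $F$ and a function $g$ be piecewise $C^{m-1,\gamma}$. Suppose they are supported in a ball $B_R$ that contains both disks. In this section $C=C(m,\gamma,R)$. For $j=0,1,2$ put

$$A_j=\|F\|_{\mathcal B_j}+\|g\|_{\mathcal B_j},\qquad A=A_0+A_1+A_2,\qquad q_j=\int_{\mathcal B_j}g .$$

For $j=1,2$ let $\ell_j=\frac1{2\pi}\log\max(|z-c_j|,r_j)$. Then $\Delta\ell_j$ is the uniform probability measure on $\partial\mathcal B_j$, and $[\ell_j]_{\mathbb R^2}\le C/r_j$.

The next lemma concerns only the Laplacian.

**Lemma 5.** *There are $n_j\in H^1(\mathcal B_j)$, $j=1,2$, and $h\in H^1_{\rm loc}(\mathbb R^2)$ of at most logarithmic growth, such that in $\mathbb R^2$*

$$\operatorname{div}\big(\chi_j(Dn_j-F)\big)=\chi_jg-q_j\Delta\ell_j,\qquad\Delta h=\operatorname{div}F+g. \tag{7}$$

*Moreover $[n_j]_{\mathcal B_j}\le CA_j$ and $[h]_{\mathbb R^2}\le CA$.*

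*Proof.* The first equation is the Neumann problem $\Delta n_j=\operatorname{div}F+g$ in $\mathcal B_j$, with $(Dn_j-F)\cdot\nu=q_j/(2\pi r_j)$. It is solvable by the definition of $q_j$; take the solution with mean zero. The bound follows from the energy estimate and (S), applied to $n_j(c_j+r_jz)/r_j$ in the unit disk.

To construct $h$, extend $(F,g)|_{\mathcal B_0}$ to $(F_0,g_0)$ on $\mathbb R^2$ by (W). The Newtonian potential of $\operatorname{div}F_0+g_0$ satisfies the required bounds, by (S) and compact support. Subtracting $(F_0,g_0)$ and using linearity, we may assume that the data vanish outside one disk $\mathcal B_j$.

Take $n_j,q_j$ for these new data. Let $d\in H_0^1(\mathcal B_j)$ solve $\Delta d=\operatorname{div}F+g$ in $\mathcal B_j$, and extend it by zero. As above, $[d]_{\mathcal B_j}\le CA$. Set

$$h=d+\tfrac12(n_j-d)\circ P_j+q_j\ell_j .$$

Since $n_j-d$ is harmonic, Lemma 3 gives $\Delta h=\operatorname{div}(\chi_jDn_j)+q_j\Delta\ell_j=\operatorname{div}F+g$. The bound follows from (5) and $|q_j|\le Cr_j^2A$. ∎

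**Proposition 6.** *Let $v\in H^1(\mathbb R^2)$ have compact support and solve*

$$\operatorname{div}\big(a(Dv-F)\big)=ag. \tag{8}$$

*Put $K=A+\sum_{j=1}^2|k_j-1||q_j|/r_j$. Then*

$$[v]_{\mathcal B_0}\le CK\delta^{-m},\qquad[v]_{\mathcal B_j}\le\frac{CK\delta^{-m}}{k_j+1}+CA_j\quad(j=1,2).$$

*Proof.* Sums are over $j=1,2$. Insert $a=1+\sum(k_j-1)\chi_j$ into (8) and use (7):

$$\Delta v+\sum(k_j-1)\operatorname{div}\big(\chi_jD(v-n_j)\big)=\Delta H,\qquad H:=h+\sum(k_j-1)q_j\ell_j .$$

Here $[H]_{\mathbb R^2}\le CK$. The function $U_j=\frac{k_j+1}2(v-n_j)$ is harmonic in $\mathcal B_j$. By Lemma 3, the left side above is the Laplacian of $v+\sum\alpha_jU_j\circ P_j$, which is bounded near infinity. An entire harmonic function of logarithmic growth is constant. So, after adding a constant to $H$,

$$v+\alpha_1U_1\circ P_1+\alpha_2U_2\circ P_2=H\quad\text{in }\mathbb R^2. \tag{9}$$

In $\mathcal B_j$ we have $v+\alpha_jU_j=n_j+U_j$. Restricting (9) to the two disks therefore gives

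$$U_1+\alpha_2U_2\circ\Phi_2=H-n_1\ \text{ in }\mathcal B_1,\qquad U_2+\alpha_1U_1\circ\Phi_1=H-n_2\ \text{ in }\mathcal B_2. \tag{10}$$

Eliminating $U_2$, we obtain

$$U_1-\tau\,U_1\circ T=(H-n_1)-\alpha_2(H-n_2)\circ\Phi_2\quad\text{in }\mathcal B_1 .$$

By (5) and Lemma 4, $[U_1]_{\mathcal B_1}\le CK\delta^{-m}$. By (10), the same bound holds for $[U_2]_{\mathcal B_2}$. The estimate in $\mathcal B_0$ now follows from (9) and (5). The estimate in $\mathcal B_j$ follows from $v=n_j+\frac2{k_j+1}U_j$. ∎

## 4. Proofs of the theorems

Put $X=f/a$, so that the piecewise norms of $X$ are at most $N$. For any cutoff $\eta$, the functions

$$v=\eta u,\qquad F=\eta X+uD\eta,\qquad g=(Du-X)\cdot D\eta$$

satisfy (8), because $Dv-F=\eta(Du-X)$. We have $A\le CN$ as soon as the piecewise $C^{m,\gamma}$ norm of $u$ near $\operatorname{supp}D\eta$ is at most $CN$.

**Proof of Theorem 1.** Take $\eta\in C_c^\infty(\mathcal D)$ equal to $1$ near $\overline{\mathcal D_1}$. On a fixed neighbourhood of $\operatorname{supp}D\eta$ we have $a=1$, so (S) gives $A\le CN$. In the disks, $F=f/k_j$ and $g=0$. Thus $K=A$, and $A_j=\|f\|_{\mathcal B_j}/k_j$ for $j=1,2$. Apply Proposition 6. ∎

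**Proof of Theorem 2.** Use the cutoff that defines $J$. Points of the closed disks satisfy $|x_1|\ge|z|^2/(2+\varepsilon)$, so outside $B_{1/4}$ the disks are at least $1/20$ apart. Near $\operatorname{supp}D\eta$ we therefore meet only one circle at a time. We treat it by reflection (compare [DL, Lemma 3.2]).

Let $O\subset B_1$ be a disk of small fixed radius that is orthogonal to $\partial\mathcal B_j$ and misses the other inclusion. Then $\Phi_j(O)=O$. On $O\cap\mathcal B_j$ put $u^*=u\circ\Phi_j$, $X^*=(D\Phi_j)^{\mathsf T}X\circ\Phi_j$, and

$$w=u-u^*,\qquad e=\frac{k_ju+u^*}{k_j+1},\qquad Y=\frac{k_jX+X^*}{k_j+1}.$$

By conformal invariance, $\Delta w=\operatorname{div}(X-X^*)$, and $w=0$ on $O\cap\partial\mathcal B_j$. Testing (1) with $\varphi\circ P_j$, for $\varphi\in C_c^\infty(O)$, gives

$$\int_{O\cap\mathcal B_j}(De-Y)\cdot D\varphi=0,$$

which is a Neumann problem for $e$. So (S) bounds $w$ and $e$ in $C^{m,\gamma}$ by $CN$ on a smaller set, uniformly in $k_j$. The same bound follows for $u=e+\frac{w}{k_j+1}$ and $u^*=e-\frac{k_jw}{k_j+1}$. Together with interior estimates, this proves $A\le CN$.

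In particular $|q_j|\le CN$ for $j=0,1,2$. Integrating (8) gives $q_0+k_1q_1+k_2q_2=0$. Hence

$$J=k_1q_1=-k_2q_2-q_0. \tag{11}$$

This proves (3) and shows that $K\le C(N+|J|)$. Proposition 6, with $R=3$, gives (2). ∎

## 5. The corrections are necessary

Nothing in this section is needed for Theorems 1 and 2.

### A counterexample to (2) without $J$

Take $r_1=r_2=1$, $k_1=k_2=k$ and $f=0$. Let $\psi=\max(-1,\min(1,2x_1/\varepsilon))$, which equals $1$ on $\mathcal B_1$ and $-1$ on $\mathcal B_2$. Let $u_k$ solve (1) in $B_1$ with $u_k-\psi\in H_0^1(B_1)$. The maximum principle gives $|u_k|\le1$, so we may take $N=\sqrt\pi$. Since $u_k$ minimizes the energy,

$$k\int_{B_1\cap(\mathcal B_1\cup\mathcal B_2)}|Du_k|^2\le\int_{B_1}|D\psi|^2,$$

and the right side does not depend on $k$.

Extend $u_k-\psi$ by zero. It vanishes on $\mathcal B_j\setminus B_1$, which has positive measure. By Poincaré's inequality, $u_k-\psi\to0$ in $H^1(\mathcal B_j)$ for $j=1,2$ as $k\to\infty$ with $\varepsilon$ fixed.

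Suppose (2) held without $J$ for $m=1$. Since $\delta\ge\sqrt\varepsilon$, every $u_k$ would be $C\varepsilon^{-1/2}$-Lipschitz in $B_{1/2}$. Then $u_k(\pm\varepsilon/2,0)\to\pm1$, and so $2\le C\sqrt\varepsilon$. This is false for small $\varepsilon$.

The mechanism is the familiar one (see [BLY]): a potential difference of order $1$ forces a field of order $1/\varepsilon$.

The gap in the proof in [DL] is the following. For $y\in\mathcal B_j$, their Green's function $G(x,y)$ contains a term independent of $y$, with coefficient $(k_j-1)/2$. This term drops out of $D_yG$, but not out of the integral called $w_3$ there. Dong and Yang [DY, Section 3] keep the term and bound it when $k_1<1$. Our derivation of (3) from (11) is their argument.

### Proof of (4)

We use the notation of the proof of Theorem 2. Changing the signs of $u$ and $f$ if necessary, assume $J\le0$. We may also assume $|J|>C_0N$ for a large constant $C_0$, since otherwise (4) is trivial. Then (3) forces $k_j\ge3$, so $\frac12\le\alpha_j<1$.

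With $c=1+\varepsilon/2$, the quantities in Lemma 4 are $p=\sqrt{c^2-1}$ and $\sqrt\lambda=(c+p)^{-2}\ge1/4$. No translation is needed. Primes now denote derivatives along the real axis.

By (11), $H'=|J|(\ell_2'-\ell_1')+O(N)$. On $[-p,p]\setminus\{\pm\varepsilon/2\}$ we have $\ell_2'-\ell_1'\ge1/(4\pi)$. Put $I_1=(\varepsilon/2,p]$, $I_2=-I_1$ and $\kappa=|J|/(8\pi)$. If $C_0$ is large, then $H'(0)\ge0$ and $(H-n_j)'\ge\kappa$ on $I_j$.

The inversion $\Phi_1$ maps $[-p,0]$ into $I_1$, with $\sqrt\lambda\le-\Phi_1'\le1$ there. The symmetric statement holds for $\Phi_2$. Differentiating (10) gives

$$U_1'\ge\kappa+\alpha_2|\Phi_2'|\,U_2'\circ\Phi_2\ \text{ on }I_1,\qquad U_2'\ge\kappa+\alpha_1|\Phi_1'|\,U_1'\circ\Phi_1\ \text{ on }I_2 .$$

Let $\mu_j=\inf_{I_j}U_j'$, which is finite. If $\mu=\min(\mu_1,\mu_2)$ were negative, these inequalities would give $\mu\ge\kappa+\mu$. So both $\mu_j$ are nonnegative. It follows that

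$$\mu_1\ge\kappa+\alpha_2\sqrt\lambda\,\mu_2,\qquad\mu_2\ge\alpha_1\sqrt\lambda\,\mu_1,$$

and hence $\mu_1\ge\kappa/(1-\tau\lambda)$. Also $1-\lambda=1-(c-p)^4\le4p\le3s$, so $1-\tau\lambda\le3\delta$. Differentiating (9) at the origin now gives

$$u'(0)=H'(0)+\sum_{j=1}^2\alpha_j|\Phi_j'(0)|\,U_j'(\Phi_j(0))\ge\frac{\mu_1}8\ge\frac{|J|}{C\delta}.$$

This proves (4). ∎

### The factor $r^{m-1}$

Take $r_1=r_2=r$, $k_1=3$, $k_2=1$ and $f=0$, so that $\delta=1$. The function $u=x_1-\frac12\,x_1\circ P_1$ solves (1), by Lemma 3. It stays bounded on a fixed domain $\mathcal D$ as $r\to0$. Outside $\mathcal B_1$,

$$u=x_1-\frac{c_1}2-\frac{r^2}2\operatorname{Re}\frac1{z-c_1}.$$

For $m\ge2$, $|D^mu|$ is therefore comparable to $r^{1-m}$ just outside $\partial\mathcal B_1$. So the power of $r$ in Theorem 1 cannot be improved.

## References

[ADN] S. Agmon, A. Douglis, L. Nirenberg, *Estimates near the boundary for solutions of elliptic partial differential equations satisfying general boundary conditions. I*, Comm. Pure Appl. Math. 12 (1959), 623–727.

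[AKL] H. Ammari, H. Kang, M. Lim, *Gradient estimates for solutions to the conductivity problem*, Math. Ann. 332 (2005), 277–286.

[AKLLL] H. Ammari, H. Kang, H. Lee, J. Lee, M. Lim, *Optimal estimates for the electric field in two dimensions*, J. Math. Pures Appl. 88 (2007), 307–324.

[BLY] E. S. Bao, Y. Y. Li, B. Yin, *Gradient estimates for the perfect conductivity problem*, Arch. Ration. Mech. Anal. 193 (2009), 195–226.

[BV] E. Bonnetier, M. Vogelius, *An elliptic regularity result for a composite medium with "touching" fibers of circular cross-section*, SIAM J. Math. Anal. 31 (2000), 651–677.

[DL] H. Dong, H. Li, *Optimal estimates for the conductivity problem by Green's function method*, arXiv:1606.02793; Arch. Ration. Mech. Anal. 231 (2019).

[DY] H. Dong, Z. Yang, *Optimal estimates for transmission problems including relative conductivities with different signs*, arXiv:2208.12237; Adv. Math. (2023).

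[DZ] H. Dong, H. Zhang, *On an elliptic equation arising from composite materials*, Arch. Ration. Mech. Anal. 222 (2016), 47–89.

[GT] D. Gilbarg, N. S. Trudinger, *Elliptic Partial Differential Equations of Second Order*, 2nd ed., Springer, 1983.

[JK] Y.-G. Ji, H. Kang, *Spectrum of the Neumann–Poincaré operator and optimal estimates for transmission problems in presence of two circular inclusions*, arXiv:2105.06093; Int. Math. Res. Not. (2023).

[L] G. M. Lieberman, *Oblique Derivative Problems for Elliptic Equations*, World Scientific, 2013.

[LV] Y. Y. Li, M. Vogelius, *Gradient estimates for solutions to divergence form elliptic equations with discontinuous coefficients*, Arch. Ration. Mech. Anal. 153 (2000), 91–151.

[MR] V. V. Mityushev, S. V. Rogosin, *Constructive Methods for Linear and Nonlinear Boundary Value Problems for Analytic Functions*, Chapman & Hall/CRC, 2000.

[St] E. M. Stein, *Singular Integrals and Differentiability Properties of Functions*, Princeton University Press, 1970.
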